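\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\AAA}{\mathbf{A}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\tb}{\widetilde{b}}

\begin{document}

\title{Functional equations and the generic minimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Musta\c{t}\u{a} and Popa that the negative of the generic minimal exponent of an ideal is a root of its Bernstein-Sato polynomial. The proof consists of differentiating Bernstein's functional equation with respect to the coefficients of a linear combination of the generators. It also yields a divisibility relation that accounts for multiplicities and for the other roots.
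\end{abstract}

\maketitle

\section{Introduction}

Consider a nonzero ideal $\fra=(f_1,\ldots,f_r)$ on a smooth affine complex variety $X$, and a point $x$ in its zero-locus. A nonzero function $f\in\fra$ has a local Bernstein-Sato polynomial $b_{f,x}(s)=(s+1)\,\tb_{f,x}(s)$, and Saito's \emph{minimal exponent} $\widetilde{\alpha}_x(f)$ is minus the largest root of $\tb_{f,x}(s)$; see \cite{Saito}. Its value for a general linear combination $f=\sum_i\lambda_if_i$ is the \emph{generic minimal exponent} $\overline{\alpha}_x(\fra)$ of Musta\c{t}\u{a} and Popa. Their main result \cite[Theorem~5.17]{MP} is that $-\overline{\alpha}_x(\fra)$, when finite, is a root of the polynomial $b_{\fra,x}(s)$ that Budur, Musta\c{t}\u{a} and Saito \cite{BMS} attach to $\fra$.

The proof in \cite{MP} passes through the function $g=\sum_iy_if_i$ on $X\times\AAA^r$ and has two parts. The first is the equality $\overline{\alpha}_x(\fra)=\widetilde{\alpha}_{(x,\lambda)}(g)$ for general $\lambda$. It is proved there with Hodge ideals, and hence with mixed Hodge modules. It can also be deduced from the invariance of the minimal exponent under general restriction \cite[Theorem~1.2]{CDMO}, as is done in \cite[\S3]{Mustata2}, or under non-characteristic restriction (see \cite[\S6]{MP3}); these results rest on the theory of $V$-filtrations. The second part is Musta\c{t}\u{a}'s theorem $b_{\fra}(s)=b_g(s)/(s+1)$ from \cite{Mustata}, recently extended to singular ambient varieties in \cite{DP}.

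The purpose of this note is to prove the theorem directly from the functional equations that define the two polynomials, without using either part. We show that for very general $\lambda$ and some $m\geq 0$,
$$\tb_{f,x}(s)\quad\text{divides}\quad b_{\fra,x}(s)\cdot\tb_{f,x}(s+1)^m.$$
Since $\tb_{f,x}(s+1)$ does not vanish at the largest root of $\tb_{f,x}(s)$, the theorem follows. The only facts we quote in the proof are the foundational ones: both polynomials exist, $b_{\fra,x}$ does not depend on the generators, and the roots of $b_{f,x}$ are rational.

Section 2 contains two computations. The first expresses $(s+1)b_{\fra,x}(s)f^s$ in terms of the derivatives of $f^{s+1}$ with respect to the $\lambda_i$. The second shows that each such differentiation can be removed at the cost of one factor $\tb_{f,x}(s+1)$. They are combined in Section 3, and the example in Section 4 shows that the extra factor is needed.

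The idea of regarding the $\lambda_i$ as variables comes from \cite{Mustata} and \cite{MP}, and our first computation is a counterpart of one of the two divisibilities in Musta\c{t}\u{a}'s theorem. Treating parameters as transcendental constants is standard in the study of generic Bernstein-Sato polynomials; see \cite{Leykin}, \cite{Bahloul}. The second computation begins with the classical argument that splits off the factor $s+1$ (cf.\ \cite{BGMM}). To our knowledge its conclusion, Lemma~\ref{derivation}, and the divisibility above have not appeared before.

\section{Functional equations}

In this section we recall the two Bernstein-Sato polynomials and draw one consequence from each definition. Fix a point $x$ on a smooth irreducible complex variety $X$. We put $R=\shO_{X,x}$ and $T={\rm Der}_{\CC}(R)$, and denote by $D$ the ring of differential operators generated by $R$ and $T$. We write $\NN$ for the nonnegative integers, and $|u|$ for the sum of the entries of a vector $u$.

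Let $f\in R$ be nonzero, with $f(x)=0$. Any derivation $\theta$ of $R$, whether $\CC$-linear or not, acts on $R[1/f,s]f^s$ by
\begin{equation}\label{action}
\theta(hf^s)=\Big(\theta(h)+sh\frac{\theta(f)}{f}\Big)f^s,\qquad\text{where }\theta(s)=0.
\end{equation}
This action respects commutators, since $\theta\big(\xi(f)/f\big)-\xi\big(\theta(f)/f\big)=[\theta,\xi](f)/f$. Taking $\theta\in T$ gives the usual $D[s]$-module structure. The polynomial $b_{f,x}(s)$ is the monic generator of the ideal of all $b\in\CC[s]$ with
$$b(s)f^s\in D[s]f^{s+1}.$$
It is divisible by $s+1$, and we put $\tb_{f,x}(s)=b_{f,x}(s)/(s+1)$. Its roots are rational by \cite{Kashiwara}; in particular $\tb_{f,x}\in\QQ[s]$.

Next, let $\fra$ be a nonzero ideal vanishing at $x$, with nonzero generators $f_0,\ldots,f_r$ near $x$. By \cite[\S2.10]{BMS}, the polynomial $b_{\fra,x}(s)$ is the monic generator of the ideal of all $b\in\CC[s]$ with
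\begin{equation}\label{BMS}
b(s_0+\cdots+s_r)\prod_{i}f_i^{s_i}\in\sum_{u\in\ZZ^{r+1},\,|u|=1}D[s_0,\ldots,s_r]\cdot\prod_{u_i<0}\binom{s_i}{-u_i}\prod_if_i^{s_i+u_i}.
\end{equation}
It is the same for all systems of nonzero generators, of any length \cite[Theorem~2.5]{BMS}.

\begin{lemma}\label{specialization}
Let $f_1,\ldots,f_r$ be nonzero generators of $\fra$, and let $f\in\fra$ be nonzero. For $v\in\NN^r$, put
$$w_v=\prod_{j=0}^{|v|-1}(s+1-j)\cdot f_1^{v_1}\cdots f_r^{v_r}f^{s+1-|v|},$$
so that $w_0=f^{s+1}$. Then
$$(s+1)\,b_{\fra,x}(s)f^s\in\sum_{v\in\NN^r}D[s]\,w_v.$$
\end{lemma}

\begin{proof}
Write (\ref{BMS}) for $b=b_{\fra,x}$ and the generators $f_0=f,f_1,\ldots,f_r$, and make the substitution $s_0=s$, $s_1=\cdots=s_r=0$, which commutes with the action of $D$. The left-hand side becomes $b_{\fra,x}(s)f^s$. On the right, a term with $u_i<0$ for some $i\geq 1$ vanishes, because $\binom{0}{-u_i}=0$. The other terms have $u=(1-|v|,v)$ with $v\in\NN^r$. For $v=0$ we get the generator $w_0$, and for $v\neq 0$ we get
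$$\binom{s}{|v|-1}f_1^{v_1}\cdots f_r^{v_r}f^{s+1-|v|},$$
whose product with $s+1$ is $w_v/(|v|-1)!$.
\end{proof}

The next lemma is the key step. The derivation in it is allowed to act nontrivially on the constants.

\begin{lemma}\label{derivation}
Let $f\in R$ be nonzero, with $f(x)=0$, and let $N=D[s]f^{s+1}$. If $\theta$ is a derivation of $R$ such that $\theta(\CC)\subseteq\CC$, then
$$\tb_{f,x}(s+1)\cdot\theta(N)\subseteq N.$$
\end{lemma}

\begin{proof}
Consider the left ideal $I=D[s](s+1)+D[s]T$ of $D[s]$. Since $\xi f^{s+1}=(s+1)\xi(f)f^s$ for $\xi\in T$, we have
\begin{equation}\label{ideal}
I\cdot f^{s+1}\subseteq(s+1)D[s]f^s.
\end{equation}
We have $[\theta,s]=0$ and $[\theta,h]=\theta(h)$ for $h\in R$. Moreover $[\theta,T]\subseteq T$, because for $\xi\in T$ the derivation $[\theta,\xi]$ kills $\CC$. It follows that $[\theta,-]$ preserves both $D[s]$ and $I$.

Choose $P\in D[s]$ with
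\begin{equation}\label{Bernstein}
(s+1)\,\tb_{f,x}(s)f^s=Pf^{s+1}.
\end{equation}
As $D[s]=R+I$, we have $P-h\in I$ for some $h\in R$. Reducing (\ref{Bernstein}) modulo $s+1$ and using (\ref{ideal}) gives $hf=0$. Hence $P\in I$, and therefore $[\theta,P]\in I$.

Now apply $\theta$ to (\ref{Bernstein}). Since $\theta$ kills $\QQ[s]$, we get
$$(s+1)\,\tb_{f,x}(s)\,\theta(f^s)=[\theta,P]f^{s+1}+(s+1)P\big(\theta(f)f^s\big).$$
By (\ref{ideal}), the right-hand side lies in $(s+1)D[s]f^s$. We may cancel $s+1$, which is a nonzerodivisor on $R[1/f,s]f^s$. Replacing $s$ by $s+1$ in the resulting relation gives $\tb_{f,x}(s+1)\,\theta(f^{s+1})\in N$. The lemma follows, since for every $Q\in D[s]$ we have
$$\theta(Qf^{s+1})=[\theta,Q]f^{s+1}+Q\,\theta(f^{s+1}).\qedhere$$
\end{proof}

\section{Generic minimal exponent}

We now apply the two lemmas to a linear combination with transcendental coefficients. The statements are local, so we take $X$ affine, with $\shO_X(X)=\CC[z_1,\ldots,z_e]/(h_1,\ldots,h_l)$. Let $f_1,\ldots,f_r$ be nonzero generators of $\fra$, and represent them by polynomials in the $z_j$. The coefficients of these polynomials and of $h_1,\ldots,h_l$ generate a countable subfield $k\subseteq\CC$.

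We call $\lambda\in\CC^r$ \emph{very general} if its coordinates are algebraically independent over $k$. Such points form the complement of a countable union of hypersurfaces, so every nonempty Zariski open subset of $\CC^r$ contains one.

\begin{proposition}\label{divisibility}
If $\lambda$ is very general and $f=\sum_i\lambda_if_i$, then $f\neq 0$, and for every $x\in V(\fra)$ there is $m\geq 0$ such that
$$\tb_{f,x}(s)\quad\text{divides}\quad b_{\fra,x}(s)\cdot\tb_{f,x}(s+1)^m.$$
\end{proposition}

\begin{proof}
Since we are in characteristic $0$, the derivation $\partial/\partial\lambda_i$ of $k(\lambda_1,\ldots,\lambda_r)$ extends to a derivation of $\CC$. Let it act on the coefficients of polynomials in $\CC[z_1,\ldots,z_e]$. It kills $h_1,\ldots,h_l$, so it induces a derivation of $\shO_X(X)$, and hence a derivation $\theta_i$ of $R=\shO_{X,x}$. By construction,
$$\theta_i(\CC)\subseteq\CC,\qquad\theta_i(f_j)=0\ \text{ for }1\leq j\leq r,\qquad\theta_i(f)=f_i.$$
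In particular $f\neq 0$. By (\ref{action}), the elements of Lemma~\ref{specialization} satisfy $\theta_i(w_v)=w_{v+e_i}$, where $e_1,\ldots,e_r$ is the standard basis of $\ZZ^r$.

Put $c(s)=\tb_{f,x}(s+1)$ and $N=D[s]f^{s+1}$. We have $w_0\in N$, and $c(s)\in\QQ[s]$ commutes with the $\theta_i$. Lemma~\ref{derivation} and induction on $|v|$ therefore give $c(s)^{|v|}w_v\in N$ for all $v$. Only finitely many $w_v$ occur in the relation provided by Lemma~\ref{specialization}, so for large $m$ we get
$$(s+1)\,b_{\fra,x}(s)\,c(s)^mf^s\in D[s]f^{s+1}.$$
Thus $b_{f,x}(s)=(s+1)\,\tb_{f,x}(s)$ divides $(s+1)\,b_{\fra,x}(s)\,c(s)^m$.
\end{proof}

By definition \cite[Definition~5.3]{MP}, $\overline{\alpha}_x(\fra)$ is the value that $\widetilde{\alpha}_x(\sum_i\lambda_if_i)$ takes for all $\lambda$ in some nonempty Zariski open set $U\subseteq\CC^r$. By convention $\widetilde{\alpha}_x(f)=\infty$ when $\tb_{f,x}=1$. Accordingly, $\overline{\alpha}_x(\fra)$ is infinite exactly when ${\rm ord}_x(\fra)=1$, and in that case there is no root to speak of.

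\begin{theorem}[Musta\c{t}\u{a}--Popa]\label{root}
Let $\fra$ be a nonzero coherent ideal on a smooth complex variety, and let $x\in V(\fra)$. If $\overline{\alpha}_x(\fra)$ is finite, then $b_{\fra,x}\big(-\overline{\alpha}_x(\fra)\big)=0$.
\end{theorem}

\begin{proof}
Pass to an affine neighborhood of $x$, choose a very general $\lambda\in U$, and let $f=\sum_i\lambda_if_i$. Then $\rho=-\overline{\alpha}_x(\fra)$ is the largest root of $\tb_{f,x}$, so $\tb_{f,x}(\rho)=0$ and $\tb_{f,x}(\rho+1)\neq 0$. Proposition~\ref{divisibility} gives $b_{\fra,x}(\rho)=0$.
\end{proof}

\begin{remark}[The open set $U$]
The existence of $U$ is what makes the invariant in Theorem~\ref{root} well defined; in \cite{MP} it comes from the semicontinuity of minimal exponents. We use it only to identify $\overline{\alpha}_x(\fra)$ with $\widetilde{\alpha}_x(f)$. Proposition~\ref{divisibility} does not depend on it.
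\end{remark}

\begin{remark}[Other roots and multiplicities]\label{other_roots}
Let $f$ be as in Proposition~\ref{divisibility}. If $\rho$ is a root of $\tb_{f,x}$ and $\rho+1$ is not, then $\rho$ is a root of $b_{\fra,x}$, with at least the same multiplicity. This applies to all roots of $\tb_{f,x}$ greater than $-\overline{\alpha}_x(\fra)-1$. It also shows that every root of $\tb_{f,x}$ is obtained from a root of $b_{\fra,x}$ by subtracting a nonnegative integer.
\end{remark}

\section{An example}

We close with a case in which Proposition~\ref{divisibility} detects every root of $b_{\fra,x}$, and in which one cannot take $m=0$.

\begin{example}[Powers of the maximal ideal]
Let $\fra=(z_1,\ldots,z_n)^d\subseteq\CC[z_1,\ldots,z_n]$, with $n,d\geq 3$, and take as generators $f_i$ the monomials of degree $d$. A very general combination $f$ is homogeneous with an isolated singularity, so the classical formula for such polynomials (see \cite{Yano}) gives
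$$\tb_{f,0}(s)=\prod_{j=0}^{n(d-2)}\Big(s+\frac{n+j}{d}\Big).$$
Note that $n(d-2)\geq d$. By Remark~\ref{other_roots}, the polynomial
$$q(s)=\prod_{j=0}^{d-1}\Big(s+\frac{n+j}{d}\Big)$$
divides $b_{\fra,0}(s)$. Conversely, the Euler operator $E=\sum_jz_j\partial_j$ satisfies
$$\prod_{j=0}^{d-1}(E+n+j)=\sum_{a\in\NN^n,\,|a|=d}\frac{d!}{a_1!\cdots a_n!}\,\partial^az^a,$$
and it acts on $\prod_if_i^{s_i}$ as multiplication by $d\sum_is_i$. Hence $q$ satisfies (\ref{BMS}), and $b_{\fra,0}=q$. In particular, $-1-\frac{n}{d}$ is a root of $\tb_{f,0}$ but not of $b_{\fra,0}$.
\end{example}

\begin{thebibliography}{BGMM}

\bibitem[Bah]{Bahloul}
R.~Bahloul, \emph{Polyn\^ome de Bernstein-Sato g\'en\'erique local}, arXiv:math/0410046.

\bibitem[BGMM]{BGMM}
J.~Brian\c{c}on, M.~Granger, Ph.~Maisonobe, and M.~Miniconi, \emph{Algorithme de calcul du polyn\^ome de Bernstein: cas non d\'eg\'en\'er\'e}, Ann. Inst. Fourier \textbf{39} (1989), 553--610.

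\bibitem[BMS]{BMS}
N.~Budur, M.~Musta\c{t}\u{a}, and M.~Saito, \emph{Bernstein-Sato polynomials of arbitrary varieties}, Compos. Math. \textbf{142} (2006), 779--797.

\bibitem[CDMO]{CDMO}
Q.~Chen, B.~Dirks, M.~Musta\c{t}\u{a}, and S.~Olano, \emph{$V$-filtrations and minimal exponents for locally complete intersection singularities}, arXiv:2208.03277.

\bibitem[DP]{DP}
B.~Dirks and M.~Perlman, \emph{Microlocal Bernstein--Sato polynomials on singular ambient varieties}, arXiv:2607.06376.

\bibitem[Kas]{Kashiwara}
M.~Kashiwara, \emph{$B$-functions and holonomic systems. Rationality of roots of $B$-functions}, Invent. Math. \textbf{38} (1976/77), 33--53.

\bibitem[Ley]{Leykin}
A.~Leykin, \emph{Constructibility of the set of polynomials with a fixed Bernstein-Sato polynomial: an algorithmic approach}, J. Symbolic Comput. \textbf{32} (2001), 663--675.

\bibitem[Mus1]{Mustata}
M.~Musta\c{t}\u{a}, \emph{Bernstein-Sato polynomials for general ideals vs.\ principal ideals}, arXiv:1906.03086.

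\bibitem[Mus2]{Mustata2}
M.~Musta\c{t}\u{a}, \emph{On some invariants of hypersurface singularities}, arXiv:2603.15579.

\bibitem[MP1]{MP3}
M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge ideals for $\QQ$-divisors, $V$-filtration, and minimal exponent}, arXiv:1807.01935.

\bibitem[MP2]{MP}
M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge ideals and minimal exponents of ideals}, arXiv:1912.08072.

\bibitem[Sai]{Saito}
M.~Saito, \emph{On $b$-function, spectrum and rational singularity}, Math. Ann. \textbf{295} (1993), 51--74.

\bibitem[Yan]{Yano}
T.~Yano, \emph{On the theory of $b$-functions}, Publ. Res. Inst. Math. Sci. \textbf{14} (1978), 111--202.

\end{thebibliography}

\end{document}
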